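\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\Hplus}{{\rm Homeo}^+(S^1)}
\newcommand{\ov}{\overline}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\LARGE\bf A short proof of Burger's extension criterion\\[0.5ex]
for lattice actions on the circle}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Throughout, $G$ is a second countable locally compact group and $\Gamma$ is a
lattice in $G$. Burger \cite{B11} found a cohomological criterion for a circle
action of $\Gamma$ to come from a continuous action of $G$, and derived from it
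superrigidity theorems of Ghys, Witte--Zimmer, Navas and Bader--Furman--Shaker.
Our purpose is to prove this criterion by a short, direct argument which uses
no Poisson boundary, no boundary map and no homological algebra.

\medskip
Write $\cM$ for the compact convex set of probability measures on $S^1$, with
the weak-$*$ topology. An action $\rho:\Gamma\to\Hplus$ is \emph{minimal} if all
its orbits are dense, \emph{unbounded} if $\rho(\Gamma)$ is not equicontinuous,
and \emph{strongly proximal} if every orbit closure in $\cM$ contains a Dirac
mass. By a theorem of Ghys and Margulis (\cite{Gh01}, \cite{M00}), if $\rho$ is
minimal and unbounded, then the centralizer $C$ of $\rho(\Gamma)$ in $\Hplus$ is
finite cyclic, and the action induced on the circle $C\backslash S^1$ is minimal
and strongly proximal. This action is by definition the \emph{strongly proximal
factor} $\rho_{sp}$. We denote by $e^b_\R$ the real bounded Euler class, whose
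definition is recalled in Section~3.

\begin{theorem}\label{main} {\rm (\cite{B11}, Thm.~1.2)}

\medskip
For every minimal unbounded action $\rho:\Gamma\to\Hplus$, the two conditions
below are equivalent.
\begin{itemize}
\item[{\rm 1)}] The class $\rho^*(e^b_\R)\in H^2_b(\Gamma,\R)$ is the
restriction of a class in $H^2_{bc}(G,\R)$.
\item[{\rm 2)}] There is a continuous homomorphism $G\to\Hplus$ whose
restriction to $\Gamma$ is $\rho_{sp}$.
\end{itemize}
\end{theorem}

The substance of the theorem is the implication 1) $\Rightarrow$ 2) for
$\rho=\rho_{sp}$, and the main ingredient of our proof is convexity. Averaging
along a random walk produces a $\Gamma$-equivariant family $(m_g)_{g\in G}$ of
atomless measures on $S^1$. Let $\omega(g,h,k)$ be the mean orientation of three
independent points with laws $m_g,m_h,m_k$. We show that the closed convex hull
of the functions $\omega(g,\cdot,\cdot)$ is an affine copy of $\cM$, and that
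condition 1) makes $\omega$ invariant under $G$. Then $G$ acts on this convex set
by translations, hence on its set of extreme points, which is the circle.

\medskip
The proof in \cite{B11}, the only earlier one known to us, has four components:
\begin{itemize}
\item[(i)] amenability and double ergodicity of a Poisson boundary $B$ of $G$
(\cite{Ka03}), together with a passage from random walks on $G$ to random walks
on $\Gamma$ (on which see also \cite{D26});
\item[(ii)] a theorem of Bader and Furman providing an equivariant map
$B\to S^1$;
\item[(iii)] the theory of relatively injective resolutions, which represents
the Euler class by a cocycle on $B$ (\cite{Mo01}, \cite{B-I02});
\item[(iv)] the construction of a circle, and of a continuous action on it, from
a measurable cocycle on $B$ (\cite{B11}, \S\S4.3--4.4).
\end{itemize}
Short treatments of double ergodicity and of (ii) are available (\cite{Bj14};
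\cite{Ba-F14}, Thm.~3.3), but they leave (iii) and (iv) in place. Here (i) and
(iii) are replaced by the two elementary statements of Section~2 and one
homotopy formula, (ii) is not needed, and (iv) is replaced by the convexity
argument, which we have not seen elsewhere. Apart from textbook analysis and the
theorem that defines $\rho_{sp}$, everything we use is proved below. We bypass,
and do not reprove, the classification of boundary cocycles and the norm
computations in \cite{B11}.

\begin{remark}
The other ideas are borrowed. The plan of showing that a canonical cocycle is
$G$-invariant, and then recovering the action from it, is Burger's. Harmonic
representatives of bounded classes go back to Burger and Monod (\cite{B-M99}; see
also \cite{B+13}). Theorem~\ref{liouville} is double ergodicity (\cite{B-M02},
\cite{Ka03}) stated in terms of harmonic functions, and our proof of it adapts an
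argument of Raugi for the Choquet--Deny theorem (see \cite{R04}). The family
$(m_g)$ is a random walk version of Garnett's harmonic measures \cite{Ga83}, which
Frankel and Thurston applied to the Euler class (see \cite{A-M-N22}). The use of
double ergodicity to study equivariant measures on the circle and their atoms
comes from \cite{Gh99} and \cite{Ba-F-S06}.
\end{remark}

\section{Harmonic functions}

This section contains the two facts about random walks that we need. The circle
plays no role in it.

\medskip
Fix a symmetric probability measure $\mu$ on $G$ equivalent to Haar measure. Let
$\cB(G^p)$ be the space of bounded Borel functions $G^p\to\R$, with the supremum
norm; we do not identify functions which agree almost everywhere. The group $G$
acts on functions by $(L_gf)(g_1,\dots,g_p)=f(g^{-1}g_1,\dots,g^{-1}g_p)$, and $d$
denotes the homogeneous coboundary, that is, the alternating sum over omitted
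variables. Put
\[
P_if(g_1,\dots,g_p)=\int_G f(g_1,\dots,g_is,\dots,g_p)\,d\mu(s),
\]
and call $f\in\cB(G^p)$ \emph{harmonic} if $P_if=f$ for every $i$. Finally fix a
non-principal ultrafilter $\cU$ on the positive integers, let
$\nu_n=\frac1n\sum_{j=1}^n\mu^{*j}$, and define
\[
A_nf(g_1,\dots,g_p)=\int_{G^p} f\;d(g_1\nu_n\otimes\dots\otimes g_p\nu_n),
\qquad \Pi f=\lim_{\cU}A_nf ,
\]
the limit being taken pointwise.

\begin{lemma}\label{projection}
For every $f\in\cB(G^p)$ the function $\Pi f$ is continuous and harmonic. The
linear map $\Pi$ commutes with $d$ and with every $L_g$, and it fixes harmonic
functions. In particular, harmonic functions are continuous.
\end{lemma}

\begin{proof}
Each $A_n$ commutes with $d$ and $L_g$ and fixes harmonic functions, hence so does
$\Pi$. In total variation norm we have $\|g\nu_n-h\nu_n\|\le\|g\mu-h\mu\|$, and
$g\mapsto g\mu$ is norm continuous because $\mu$ has a density. So the uniformly
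bounded functions $A_nf$ are equicontinuous. Their convergence along $\cU$ is
therefore uniform on compact sets; it follows that $\Pi f$ is continuous and that
$P_i\Pi f=\lim_\cU P_iA_nf$. This limit is $\Pi f$, since
$\|\mu*\nu_n-\nu_n\|\le 2/n$.
\end{proof}

The next statement is the only place where the finite covolume of $\Gamma$ is
used.

\begin{theorem}\label{liouville} {\rm (cf.~\cite{Ka03})}

\medskip
Every $\Gamma$-invariant harmonic function $f\in\cB(G^2)$ is constant.
\end{theorem}

\begin{proof}
Let $x,s_0,s_1,\dots$ be independent random variables, where the law of $x$ is the
$G$-invariant probability measure on $\Gamma\backslash G$ and each $s_i$ has law
$\mu$. Put $w_0=1$ and $w_n=s_1\cdots s_n$. By $\Gamma$-invariance, $f(xg,xh)$ does
not depend on the representative chosen for $x$, and we may set
\[
v_n=\E\big[\big(f(x,xw_{n+1})-f(x,xw_n)\big)^2\big].
\]
Harmonicity in the second variable says that $f(x,xw_n)$ is a martingale. Its
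increments are orthogonal, so $\sum_{n\ge0}v_n\le\|f\|^2$. Harmonicity in the first
variable, the symmetry of $\mu$ and the Cauchy--Schwarz inequality give
\begin{align*}
v_n&\le\E\big[\big(f(xs_0^{-1},xw_{n+1})-f(xs_0^{-1},xw_n)\big)^2\big]\\
&=\E\big[\big(f(x,xs_0w_{n+1})-f(x,xs_0w_n)\big)^2\big]=v_{n+1},
\end{align*}
where the first equality is the measure preserving substitution $x\mapsto xs_0$.
Being non-negative, non-decreasing and summable, the sequence $(v_n)$ vanishes. In
particular $f(x,xs_1)=f(x,x)$ almost surely. Since $f$ is continuous and the law of
$(x,s_1)$ has full support, $f$ does not depend on its second variable. Exchanging
the variables, we see that it does not depend on the first either.
\end{proof}

\section{Elementary properties of the Euler class}

Here we fix conventions and prove three standard facts. For the first two, compare
\cite{I02}, Lemma~2.1 and \cite{B11}, Lemmas~4.2 and~4.3.

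\medskip
Let $S^1=\R/\Z$. For $f\in\Hplus$ let $\ov f:\R\to\R$ be the lift with
$\ov f(0)\in[0,1)$. The relation
\[
\ov f\,\ov g=\ov{fg}+c(f,g)
\]
defines an inhomogeneous cocycle $c$ with values in $\{0,1\}$, and $e^b_\R$ is its
class in real bounded cohomology. As in \cite{B11}, \S4.1, we define
$H^\bullet_{bc}(G,\R)$ by means of bounded Borel cochains (continuous ones give the
same groups). Thus a class of degree two is represented by a $G$-invariant
$z\in\cB(G^3)$ with $dz=0$, whose inhomogeneous form is $z(1,g,gh)$, and its
restriction to $\Gamma$ is represented by $z|_{\Gamma^3}$.

Let $o:(S^1)^3\to\{-1,0,1\}$ be the orientation cocycle, that is, the alternating
function equal to $1$ on positively oriented triples.

\begin{lemma}\label{orientation}
The cocycle $(f_0,f_1,f_2)\mapsto o\big(f_0(0),f_1(0),f_2(0)\big)$ on $\Hplus$
represents $-2e^b_\R$.
\end{lemma}

\begin{proof}
For $x,y\in\R$ let $t(x,y)=\lfloor y-x\rfloor+\lceil y-x\rceil$. This function is
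antisymmetric, is invariant under lifts of elements of $\Hplus$, and satisfies
$t(x,y+1)=t(x,y)+2$. So $dt(x_0,x_1,x_2)$ is alternating and $1$-periodic in each
variable. It equals $1$ when $x_0<x_1<x_2<x_0+1$, hence it is the lift of $o$.
Evaluating it at $\big(0,\ov f(0),\ov f\,\ov g(0)\big)$ gives
\[
o\big(0,f(0),fg(0)\big)=\tau(g)-\tau(fg)+\tau(f)-2c(f,g),
\]
where $\tau(f)=t\big(0,\ov f(0)\big)\in\{0,1\}$.
\end{proof}

\begin{lemma}\label{covering}
If $\rho$ is minimal and unbounded and its centralizer $C$ has order $N$, then
$\rho_{sp}^*(e^b_\R)=N\rho^*(e^b_\R)$.
\end{lemma}

\begin{proof}
The quotient map $S^1\to C\backslash S^1\cong S^1$ is a covering of degree $N$. Lift
it to a homeomorphism $Q$ of $\R$ with $Q(x+1)=Q(x)+N$. Then
$F_\gamma=Q\,\ov{\rho(\gamma)}\,Q^{-1}$ lifts $\rho_{sp}(\gamma)$, and $F_\gamma(0)$ is
bounded in $\gamma$. So $F_\gamma=\ov{\rho_{sp}(\gamma)}+a(\gamma)$ with
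$a:\Gamma\to\Z$ bounded. The relation
$F_\gamma F_\eta=F_{\gamma\eta}+Nc(\rho(\gamma),\rho(\eta))$ now reads
\[
Nc\big(\rho(\gamma),\rho(\eta)\big)
=c\big(\rho_{sp}(\gamma),\rho_{sp}(\eta)\big)+a(\gamma)-a(\gamma\eta)+a(\eta).
\qedhere
\]
\end{proof}

For $\lambda_0,\lambda_1,\lambda_2\in\cM$ we write
$o(\lambda_0,\lambda_1,\lambda_2)=\int o\;d(\lambda_0\otimes\lambda_1\otimes\lambda_2)$.

\begin{lemma}\label{continuity}
The function $o:\cM^3\to\R$ is continuous at every triple in which no two of the
measures have a common atom.
\end{lemma}

\begin{proof}
The product measure depends continuously on its factors. The integrand is bounded,
and continuous off the set where two coordinates agree. At a triple as in the
statement this set is null, so the portmanteau theorem applies.
\end{proof}

\section{Strongly proximal actions, harmonic measures and convexity}

In this section $\rho:\Gamma\to\Hplus$ is minimal and strongly proximal.
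Equivalently, the closure of every $\Gamma$-orbit in $\cM$ contains all Dirac masses.
We prove:

\begin{theorem}\label{extension}
If $\rho^*(e^b_\R)$ is the restriction of a class in $H^2_{bc}(G,\R)$, then $\rho$
extends to a continuous homomorphism $\pi:G\to\Hplus$.
\end{theorem}

There are two steps. The first produces the measures $m_g$ and shows that their mean
orientation is $G$-invariant. The second turns this invariance into an action.

\subsection{Step 1: the harmonic measures and their cocycle}

A Borel fundamental domain for $\Gamma$ gives a Borel map $r:G\to\Gamma$ with
$r(\gamma g)=\gamma r(g)$ for $\gamma\in\Gamma$, $g\in G$. Define $\varphi:G\to S^1$ by
$\varphi(g)=\rho(r(g))(0)$ and, using the compactness of $\cM$, put
\[
m_g=\lim_\cU\varphi_*(g\nu_n),\qquad \omega(g,h,k)=o(m_g,m_h,m_k).
\]
For $u\in C(S^1)$ we have $\int u\,dm_g=\Pi(u\circ\varphi)(g)$. So by
Lemma~\ref{projection} the map $g\mapsto m_g$ is continuous, and
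\begin{equation}\label{harmonic}
m_{\gamma g}=\rho(\gamma)_*m_g,\qquad m_g=\int_G m_{gs}\,d\mu(s).
\end{equation}
The first identity shows that the family $(m_g)$ contains a $\Gamma$-orbit, whence:
\begin{equation}\label{dirac}
\text{for every $x\in S^1$ there is a sequence $(h_n)$ in $G$ with }
m_{h_n}\to\delta_x .
\end{equation}

\begin{lemma}\label{atoms}
The measures $m_g$ have no atoms.
\end{lemma}

\begin{proof}
Let $\Delta\subset S^1\times S^1$ be the diagonal. As $\Delta$ is closed,
$(\lambda,\lambda')\mapsto(\lambda\otimes\lambda')(\Delta)$ is upper semicontinuous on
$\cM^2$. Thus $f(g,h)=(m_g\otimes m_h)(\Delta)$ is a Borel function. It is
$\Gamma$-invariant and harmonic by \eqref{harmonic}, hence constant by
Theorem~\ref{liouville}. For $x\ne y$, semicontinuity and \eqref{dirac} bound this
constant by $(\delta_x\otimes\delta_y)(\Delta)=0$. Therefore
$\sum_x m_g(\{x\})^2=f(g,g)=0$.
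\end{proof}

\begin{lemma}\label{invariance}
Under the hypothesis of Theorem~{\rm\ref{extension}}, $\omega$ is $G$-invariant.
\end{lemma}

\begin{proof}
By the hypothesis and Lemma~\ref{orientation}, there are a $G$-invariant cocycle
$z\in\cB(G^3)$ and a bounded $\Gamma$-invariant function $b$ on $\Gamma^2$ such that
\[
o\big(\rho(\gamma_0)(0),\rho(\gamma_1)(0),\rho(\gamma_2)(0)\big)
=(z+db)(\gamma_0,\gamma_1,\gamma_2)\qquad(\gamma_i\in\Gamma).
\]
Composing with $r$ in each variable, we get $\varphi^*o=r^*z+d(r^*b)$ on $G^3$. Now
write $r_i=r(g_i)$ and $\alpha(g_0,g_1)=z(r_0,g_0,g_1)-z(r_0,r_1,g_1)$. Expanding
\[
dz(r_0,g_0,g_1,g_2)-dz(r_0,r_1,g_1,g_2)+dz(r_0,r_1,r_2,g_2)=0
\]
gives $z-r^*z=d\alpha$. Hence
\begin{equation}\label{cohomologous}
\varphi^*o=z+d\beta,
\end{equation}
where $\beta=r^*b-\alpha\in\cB(G^2)$ is $\Gamma$-invariant. We apply $\Pi$ to this
identity. By Lemmas~\ref{continuity} and~\ref{atoms},
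\[
\Pi(\varphi^*o)(g,h,k)
=\lim_\cU o\big(\varphi_*(g\nu_n),\varphi_*(h\nu_n),\varphi_*(k\nu_n)\big)
=\omega(g,h,k),
\]
so \eqref{cohomologous} becomes $\omega=\Pi z+d\,\Pi\beta$. Here $\Pi z$ is
$G$-invariant by Lemma~\ref{projection}. The function $\Pi\beta$ is $\Gamma$-invariant
and harmonic, hence constant by Theorem~\ref{liouville}.
\end{proof}

\subsection{Step 2: the circle as a set of extreme points}

Give $\R^{G\times G}$ the topology of pointwise convergence, for which the
translations $L_g$ are linear homeomorphisms, and define
\[
\Phi:\cM\to\R^{G\times G},\qquad \Phi(\lambda)(h,k)=o(\lambda,m_h,m_k).
\]

\begin{lemma}\label{embedding}
The map $\Phi$ is an affine homeomorphism from $\cM$ onto the closed convex hull $K$
of the functions $\Phi(m_g)=\omega(g,\cdot,\cdot)$, $g\in G$.
\end{lemma}

\begin{proof}
Clearly $\Phi$ is affine, and it is continuous by Lemmas~\ref{continuity}
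and~\ref{atoms}. Let $\lambda\in\cM$, let $x\ne y$ be points which are not atoms of
$\lambda$, and let $I$ be the positively oriented open arc from $x$ to $y$. By
\eqref{dirac} choose $m_{h_n}\to\delta_x$ and $m_{k_n}\to\delta_y$. Then
Lemma~\ref{continuity} gives
\[
\Phi(\lambda)(h_n,k_n)\longrightarrow o(\lambda,\delta_x,\delta_y)=1-2\lambda(I).
\]
So two measures with the same image agree on all arcs whose endpoints avoid a
countable set, and are equal. As $\cM$ is compact, $\Phi$ is a homeomorphism onto a
compact convex set. This set is $K$, because by \eqref{dirac} the convex hull of the
measures $m_g$ is dense in $\cM$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{extension}]
Lemma~\ref{invariance} says that $L_g\Phi(m_h)=\Phi(m_{gh})$ for all $g,h\in G$. Hence
$L_gK=K$, and by Lemma~\ref{embedding} the maps $T_g=\Phi^{-1}L_g\Phi$ form an action
of $G$ on $\cM$ by affine homeomorphisms, with $T_gm_h=m_{gh}$. They permute the
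extreme points of $\cM$, which are the Dirac masses. So
$T_g\delta_x=\delta_{\pi(g)x}$ defines a homomorphism $\pi:G\to{\rm Homeo}(S^1)$, and
\begin{equation}\label{rule}
m_{h_n}\to\delta_x\quad\Longrightarrow\quad m_{gh_n}\to\delta_{\pi(g)x}.
\end{equation}
Three properties remain to be checked.

\medskip\noindent
\emph{$\pi$ extends $\rho$.} Given $x\in S^1$, choose $m_{h_n}\to\delta_x$. For
$\gamma\in\Gamma$ the measures $m_{\gamma h_n}$ tend to $\delta_{\rho(\gamma)x}$ by
\eqref{harmonic}, and to $\delta_{\pi(\gamma)x}$ by \eqref{rule}.

\medskip\noindent
\emph{$\pi(g)$ preserves orientation.} Let $m_{h_n},m_{k_n},m_{l_n}$ tend to the Dirac
masses at three distinct points $x_0,x_1,x_2$. By \eqref{rule} and
Lemma~\ref{continuity}, the identity $\omega(gh_n,gk_n,gl_n)=\omega(h_n,k_n,l_n)$ gives
in the limit
\[
o\big(\pi(g)x_0,\pi(g)x_1,\pi(g)x_2\big)=o(x_0,x_1,x_2).
\]

\noindent
\emph{$\pi$ is continuous.} For fixed $h,k\in G$, the number
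\[
\Phi(\delta_{\pi(g)x})(h,k)=o(\delta_x,m_{g^{-1}h},m_{g^{-1}k})
\]
depends continuously on $(g,x)$, by the continuity of $g\mapsto m_g$ and
Lemmas~\ref{continuity} and~\ref{atoms}. Since $y\mapsto\Phi(\delta_y)$ is a topological
embedding of $S^1$, the map $(g,x)\mapsto\pi(g)x$ is continuous. As $S^1$ is compact,
$\pi$ is then continuous for the topology of uniform convergence.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $\rho$ be minimal and unbounded. The image of the restriction map is a real vector
space, so by Lemma~\ref{covering} it contains $\rho^*(e^b_\R)$ if and only if it contains
$\rho_{sp}^*(e^b_\R)$.

\medskip
If 1) holds, Theorem~\ref{extension} therefore applies to $\rho_{sp}$ and gives 2).
Conversely, let $\pi:G\to\Hplus$ be a continuous extension of $\rho_{sp}$. Then
\[
(g_0,g_1,g_2)\longmapsto o\big(\pi(g_0)(0),\pi(g_1)(0),\pi(g_2)(0)\big)
\]
is a $G$-invariant bounded Borel cocycle. By Lemma~\ref{orientation} its restriction to
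$\Gamma$ represents $-2\rho_{sp}^*(e^b_\R)$, and 1) follows. \hfill$\square$

\end{document}
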